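# A short proof of the particle limit for nonlocal transport with nonlinear mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco, Fagioli and Radici proved that a nonlocal follow-the-leader scheme converges to the unique entropy solution of $\partial_t\rho=\partial_x(\rho v(\rho)K'*\rho)$. We give a self-contained proof that uses no total variation estimate for the scheme, no compactness theorem and no external stability theorem. It rests on two lemmas. The scheme satisfies the entropy inequalities up to $O(1/N)$, however much the discrete density oscillates. One doubling of variables then gives convergence, existence and uniqueness together. The same two lemmas lead to almost everywhere convergence of the whole sequence, which the original argument gives only along subsequences.

## 1. The theorem

We make the following assumptions, which cover those of [DFR].

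* The function $v:[0,\infty)\to[0,\infty)$ is Lipschitz, strictly decreasing on $[0,M]$, and zero on $[M,\infty)$. We put $f(r)=rv(r)$ and $L=\operatorname{Lip}f$.
* The kernel $K\in C^2(\mathbb R)$ is even, $K'>0$ on $(0,\infty)$, and $K''$ is locally Lipschitz.
* The datum $\bar\rho\in BV(\mathbb R)$ has compact support and unit mass, and $0\le\bar\rho\le M$.

Let $J_0$ be the convex hull of $\operatorname{supp}\bar\rho$, and let $h=1/N$. Choose points $x_0(0)<\dots<x_N(0)$ that split $J_0$ into $N$ cells, each of $\bar\rho$-mass $h$. Put $\Delta_i=x_{i+1}-x_i$ and $R_i=h/\Delta_i$, with $R_{-1}=R_N=0$. The scheme is
$$
\dot x_i=-h\,v(R_i)\sum_{j>i}K'(x_i-x_j)-h\,v(R_{i-1})\sum_{j<i}K'(x_i-x_j),
\qquad \rho^N=\sum_{i=0}^{N-1}R_i\mathbf 1_{[x_i,x_{i+1})}. \tag{1}
$$

An *entropy solution* is a bounded measurable family of probability densities $\rho(t,\cdot)$ such that, with $a=-K'*\rho$,
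$$
\int|\bar\rho-c|\varphi(0,x)\,dx+\iint |\rho-c|\varphi_t+\operatorname{sgn}(\rho-c)\big[(f(\rho)-f(c))a\varphi_x-f(c)a_x\varphi\big]\,dx\,dt\ge0 \tag{2}
$$
for all $c\ge0$ and all $0\le\varphi\in C_c^\infty([0,\infty)\times\mathbb R)$.

Since $K'$ may grow arbitrarily fast, a convention at infinity is needed, which [DFR] leave implicit. We ask that $|K'|*\rho$ and $|K''|*\rho$ be locally integrable, so that (2) makes sense. Unit mass follows from (2) whenever the flux is integrable, for example if $K'$ is bounded or $\rho$ has bounded support. We do not assume that entropy solutions have bounded variation, bounded support or continuity in time.

**Theorem.** *There is exactly one entropy solution $\rho$. For every $T>0$:*

1. $\sup_{t\le T}\|\rho^N(t)-\rho(t)\|_{L^1}\le CN^{-1/4}$. *In particular, $\rho^N\to\rho$ in $L^1([0,T]\times\mathbb R)$.*
2. *The whole sequence $\rho^N$ converges to $\rho$ almost everywhere in $[0,T]\times\mathbb R$.*

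Apart from the rate, this is [DFR, Theorem 1.2].

### Previous proofs

The proof in [DFR] follows the strategy of [DR] for local conservation laws. It combines a uniform $BV$ estimate, a Wasserstein estimate in time, a generalized Aubin–Lions lemma, a long discrete entropy computation, and the stability theorem of Karlsen and Risebro [KR].

Fagioli and Tse [FT] and Radici and Stra [RS] treat a variant of (1) with more general potentials, also by compactness. The most direct route I know is that of Marconi, Radici and Stra [MRS]. They replace compactness by a stability theorem for approximate entropy solutions, and obtain the sharp rate $N^{-1/2}$ for the variant scheme. Their argument still needs the $BV$ estimate for the particles. Their stability theorem requires both solutions to be $BV$, and its proof regularizes the fluxes and entropies in order to use the chain rule. For the local equation, see also the short proof of Holden and Risebro [HR] and the recent paper [D].

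### What is new

The $BV$ estimate, which is the main estimate of these proofs, can be dropped, for two reasons.

* **Consistency does not need it** (Lemma 1). We use the concave entropies $\min(\rho,c)$ and measure the error against the $C^2$ norm of the test function. The differences between neighbouring cells can then be summed by parts.
* **Stability does not need it** (Lemma 2 and Corollary 3). With a slowly decaying kernel, the doubled functional satisfies a closed Gronwall inequality. Only the variation of the initial datum enters.

Sections 2–5 prove uniqueness and part 1, and hence almost everywhere convergence along subsequences. These are the conclusions that the argument of [DFR] reaches. The only a priori bounds on the scheme that they use are $\rho^N\le M$ and $\operatorname{supp}\rho^N\subset J_0$. Uniqueness of the limit does not upgrade almost everywhere convergence from subsequences to the whole sequence, so Section 6 supplies that further step. We do not aim at the sharp rate or at singular kernels.

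Several ideas are borrowed. Doubling of variables is due to Kruzhkov [Kr], and its use for approximate solutions to Kuznetsov [Ku] and Bouchut–Perthame [BP]. Deriving discrete entropy inequalities from monotonicity goes back to Crandall–Majda [CM]. Slowly decaying kernels were used for compactness by Ben Belgacem–Jabin [BJ]. The Cauchy sequence argument is as in [MRS].

## 2. Approximate solutions

Fix $T>0$. Write $r\wedge s=\min(r,s)$ and $H=(1+\operatorname{sgn})/2$, so that $H(0)=1/2$. The norm $\|\cdot\|_{C^k}$ is the largest sup norm of the space derivatives of order at most $k$. Constants $C$ may depend on $T$ and the fixed data, but not on $N$, $c$, $\eta$, $\varepsilon$ or test functions.

A *field* is a measurable function $a$ on $[0,T]\times\mathbb R$ such that $|a|$, $|a_x|$ and $\operatorname{Lip}_x a_x$ are bounded by a constant $\Lambda$.

Let $u(t,\cdot)$ and $u_0$ be bounded and nonnegative, have the same mass, and be supported in a fixed compact interval $J$. We call $u$ an *$\eta$-solution* with field $a$ and datum $u_0$ if
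$$
E_c(\varphi):=\int(u_0\wedge c)\varphi(0)+\iint (u\wedge c)\varphi_t+f(u\wedge c)\big(a\varphi_x+H(u-c)a_x\varphi\big)\le\eta\int_0^T\|\varphi(t)\|_{C^2}\,dt \tag{3}
$$
for all $c\ge0$ and all $0\le\varphi\in C_c^\infty([0,T)\times\mathbb R)$. We call it *continuous* if $u\in C([0,T];L^1)$, $u(0)=u_0$, and $a,a_x$ are continuous. Two elementary facts will be used.

**(a) Relation to (2).** We have $E_0=0$. For large $c$, $E_c$ equals the weak form $E_\infty$ of the equation $u_t+(af(u))_x=0$. Since $|u-c|=u+c-2(u\wedge c)$, the left side of (2) is $E_\infty-2E_c$. So (2) says exactly that $E_\infty=0$ and $E_c\le0$ for all $c$.

For a $0$-solution, $E_\infty=0$ is automatic. Indeed, $E_\infty\le0$ on nonnegative test functions. By conservation of mass it vanishes on test functions that are independent of $x$ on $J$, and every test function lies below one of these.

**(b) Passing to the limit.** For $c>0$, $E_c(\varphi)$ is the mean of its two one-sided limits in $c$. So it suffices to check (3) for all but countably many $c$, and we may assume that $\{u=c\}$ is a null set. Dominated convergence now gives the following. If uniformly bounded continuous $\eta_n$-solutions converge in $C([0,T];L^1)$, their fields converge in $C^1$ uniformly in time, and $\eta_n\to0$, then the limit is a continuous $0$-solution.

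## 3. The particles form an approximate solution

Write $v_i=v(R_i)$, and write $A_i,B_i,a_i,\varphi_i$ for the values of $A,B,a,\varphi$ at $(t,x_i(t))$. Consider a system
$$
\dot x_i=A_iv_i-B_iv_{i-1},\qquad 0\le i\le N, \tag{4}
$$
where $A,B\ge0$ are continuous, bounded and Lipschitz in $x$, and $a=A-B$ is a field.

The scheme (1) has this form. Let $J=J_0+[-1,1]$, fix $0\le\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $J$, and take
$$
A=\chi h\sum_jK'((x_j-x)_+),\qquad B=\chi h\sum_jK'((x-x_j)_+),\qquad a=a^N:=-\chi h\sum_jK'(x-x_j).
$$
In (1) we have $\dot x_0\ge0\ge\dot x_N$. Thus the particles stay in $J_0$, and the bounds on $A,B,a^N$ are uniform in $N$.

If $\Delta_i\le h/M$ in (4), then $v_i=0$ and $\dot\Delta_i=A_{i+1}v_{i+1}+B_iv_{i-1}\ge0$. Hence the initial inequality $\Delta_i\ge h/M$ persists. So the particles never collide, they exist for all times, and $\rho^N\le M$.

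At time zero, $\rho^N$ is the mean of $\bar\rho$ on each cell. Cells of length at most $\delta$ contribute at most $\delta\,TV(\bar\rho)$ to the $L^1$ error. There are at most $|J_0|/\delta$ longer cells, and each contributes at most $2h$. Taking $\delta=\sqrt h$ gives
$$
\|\rho^N(0)-\bar\rho\|_{L^1}\le C\sqrt h. \tag{5}
$$

**Lemma 1.** *The density $\rho^N$ associated with (4) is a $Ch$-solution with field $a$ and datum $\rho^N(0)$.*

*Proof.* By (b), we may assume that $c>0$ and that, for almost every $t$, no $R_i$ equals $c$. It suffices to show that at such times
$$
\frac d{dt}\int(\rho^N\wedge c)\varphi\ \ge\ \int f(\rho^N\wedge c)\big(a\varphi'+H(\rho^N-c)a_x\varphi\big)-Ch \tag{6}
$$
for every $\varphi=\varphi(x)\ge0$ with $\|\varphi\|_{C^2}\le1$. The integral on the left is Lipschitz in $t$, so (3) follows by the product rule and integration in time.

Call cell $i$ *dense* if $R_i>c$ and *light* otherwise. Its contribution $(R_i\wedge c)\int_{x_i}^{x_{i+1}}\varphi$ has time derivative $p_i\dot x_{i+1}-q_i\dot x_i$. For a dense cell, $p_i=c\varphi_{i+1}$ and $q_i=c\varphi_i$. For a light cell, $p_i=P_i$ and $q_i=Q_i$, where
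$$
\begin{aligned}
P_i&:=R_i(\varphi_{i+1}-\bar\varphi_i)=h\int_0^1\theta\,\varphi'(x_i+\theta\Delta_i)\,d\theta,\\
Q_i&:=R_i(\varphi_i-\bar\varphi_i)=-h\int_0^1(1-\theta)\,\varphi'(x_i+\theta\Delta_i)\,d\theta,
\end{aligned}
$$
and $\bar\varphi_i\ge0$ is the mean of $\varphi$ on the cell. With $p_{-1}=q_N=0$, the left side of (6) is
$$
\sum_{i=0}^N(p_{i-1}-q_i)(A_iv_i-B_iv_{i-1}).
$$

Both $p_{i-1}$ and $q_i$ are at most $c\varphi_i$, with equality when the corresponding cell is dense. Thus $p_{i-1}-q_i\le0$ if cell $i$ is dense, and $p_{i-1}-q_i\ge0$ if cell $i-1$ is dense. Put $\tilde v_i=v(R_i\wedge c)$. Then $\tilde v_i\ge v_i$, with equality on light cells. So replacing every $v_i$ by $\tilde v_i$ does not increase the sum. After regrouping by cells, we obtain the lower bound
$$
\sum_{i=0}^{N-1}\tilde v_i(p_ia_{i+1}-q_ia_i)+\sum_{i=0}^{N-1}A_{i+1}p_i(\tilde v_{i+1}-\tilde v_i)+\sum_{i=0}^{N-1}B_iq_i(\tilde v_{i-1}-\tilde v_i).
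$$

*The first sum is the integral on the right of (6), up to $O(h)$.* A dense cell contributes exactly $f(c)\int_{x_i}^{x_{i+1}}(a\varphi)_x$. A light cell contributes
$$
hv_i\int_0^1\big(\theta a_{i+1}+(1-\theta)a_i\big)\varphi'(x_i+\theta\Delta_i)\,d\theta=f(R_i)\int_{x_i}^{x_{i+1}}a\varphi'+O(h\Delta_i),
$$
and $\sum\Delta_i\le C$.

*The second sum is at least $-Ch$.* With $P_i$ in place of $p_i$ it is $O(h)$. This follows by summation by parts, since the $\tilde v_i$ are bounded and
$$
|P_i|\le h,\qquad |A_{i+1}P_i-A_iP_{i-1}|\le Ch(\Delta_{i-1}+\Delta_i).
$$
The replacement affects only dense cells. For such a cell, $0\le\tilde v_{i+1}-\tilde v_i\le c\operatorname{Lip}v$ and $\Delta_i<\ell:=h/c$. Taylor's formula gives
$$
0\le\varphi(x_{i+1}-\ell)\le\varphi_{i+1}-\ell\varphi'(x_{i+1})+\ell^2/2.
$$
Hence $\varphi'\le\varphi_{i+1}/\ell+3\ell/2$ on the cell, and so $P_i\le c\varphi_{i+1}+h^2/c=p_i+h^2/c$. The replacement therefore costs at most $Ch^2$ per cell, and $Ch$ in total.

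The third sum is the mirror image of the second under $x\mapsto-x$. ∎

## 4. Stability

Let $u,w$ be $\eta$-solutions with fields $a,b$, and suppose that $u$ is continuous. Let $\phi(t,z)\ge0$ be smooth, with $\phi$ and its derivatives $O(z^{-2})$ at infinity. In double integrals, $u$ and $a$ are evaluated at $x$, while $w$ and $b$ are evaluated at $y$, and $\phi$ at $z=x-y$. Set
$$
I_{u,w}(t)=\iint(u-w)_+\,\phi\,dx\,dy,
$$
using the initial data when $t=0$.

**Lemma 2.** *For almost every $t\in[0,T]$,*
$$
\begin{aligned}
I_{u,w}(t)\le I_{u,w}(0)&+\int_0^t\!\!\iint(u-w)_+\big(\phi_t+L|a-b||\phi_z|+L\Lambda\phi\big)\\
&+L\int_0^t\!\!\iint(u\wedge w)(b_y-a_x)_+\,\phi+C\eta\sup_{s\le T}\|\phi(s)\|_{C^2}.
\end{aligned}\tag{7}
$$

*Proof.* Use the test function $\zeta(t)\,\omega(s-t)\,\phi(t,x-y)$, where $0\le\zeta\in C_c^\infty([0,T))$ and $\omega$ is a mollifier supported in a small interval $(0,\delta)$. It may be cut off far from $J$ without changing $E_c$.

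Apply (3) to $u(s,x)$ with $c=w(t,y)$, and to $w(t,y)$ with $c=u(s,x)$. Integrate each inequality over the remaining variables in $[0,T]\times J$, and add. The derivatives of $\omega$ cancel, and only the inequality for $w$ has an initial term. Since $H(r)+H(-r)=1$, the discontinuous terms satisfy
$$
H(u-w)a_x+H(w-u)b_y\ge b_y-(b_y-a_x)_+.
$$
After using this bound we can let $\delta\to0$, because $u$ is continuous. Then let $\zeta\to\mathbf 1_{[0,t]}$. With $m=u\wedge w$, we obtain for almost every $t$
$$
-\Big[\iint m\phi\Big]_0^t\le\int_0^t\!\!\iint\Big(-m\phi_t-f(m)\big[(a-b)\phi_z+b_y\phi\big]+f(m)(b_y-a_x)_+\phi\Big)+C\eta\sup_s\|\phi(s)\|_{C^2}.
$$
The expression $(a-b)\phi_z+b_y\phi$ equals $-\partial_y((a-b)\phi)$, so its integral in $y$ vanishes. As the mass of $u$ is constant, it follows that
$$
\Big[\iint u\phi\Big]_0^t=\int_0^t\!\!\iint\Big(u\phi_t+f(u)\big[(a-b)\phi_z+b_y\phi\big]\Big).
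$$
Add the last two displays, and use $u-m=(u-w)_+$, $|f(u)-f(m)|\le L(u-m)$ and $f(m)\le Lm$. ∎

**Corollary 3.** *Suppose in addition that $0<\eta\le1$, that $u$ and $w$ have equal mass, and that both data lie within $\eta^{1/4}$ in $L^1$ of a fixed $g\in BV$. Put $d(t)=\|a(t)-b(t)\|_{C^1}$. Then, for $0<\tau\le T$,*
$$
\operatorname*{ess\,sup}_{t\le\tau}\|u(t)-w(t)\|_{L^1}\le C\varepsilon,\qquad\text{where }\ \varepsilon:=\eta^{1/4}+\int_0^\tau d(t)\,dt .
$$

*Proof.* Take $\phi(z)=\frac2\pi\,\varepsilon^3(\varepsilon^2+z^2)^{-2}$. Since $\varepsilon\le C$, we have
$$
\int\phi=1,\qquad\int|z|\phi\le\varepsilon,\qquad|z\phi'|\le4\phi,\qquad|\phi'|\le2\phi/\varepsilon,\qquad\|\phi\|_{C^2}\le C\varepsilon^{-3}.
$$
In particular $I_{u,w}(0)\le2\eta^{1/4}+\varepsilon\,TV(g)\le C\varepsilon$, and $\eta\|\phi\|_{C^2}\le C\varepsilon$. Both $|a(x)-b(y)|$ and $|a_x(x)-b_y(y)|$ are at most $d+\Lambda|z|$. So (7) gives
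$$
I_{u,w}(t)\le C\varepsilon+C\int_0^t\Big(1+\frac{d(s)}\varepsilon\Big)I_{u,w}(s)\,ds\qquad\text{for a.e. }t\le\tau.
$$
Since $\int_0^\tau d/\varepsilon\le1$, Gronwall's lemma yields $I_{u,w}\le C\varepsilon$. The same argument, with the same kernel, gives $I_{u,u}\le C\varepsilon$. Now integrate
$$
(u(x)-w(x))_+\le(u(x)-u(y))_++(u(y)-w(x))_+
$$
against the even kernel $\phi(x-y)$. As the masses are equal,
$$
\|u-w\|_{L^1}=2\int(u-w)_+\le2(I_{u,u}+I_{u,w})\le C\varepsilon.\qquad∎
$$

## 5. Existence, uniqueness and convergence in $L^1$

For a probability density $\sigma$ supported in $J$, put $a[\sigma]=-\chi\,K'*\sigma$. Since $K'$ and $K''$ are locally Lipschitz and each cell has mass $h$,
$$
\|a^N-a[\rho^N]\|_{C^1}\le Ch\Big(1+\sum_i\Delta_i\Big)\le Ch,\qquad\|a[\sigma]-a[\sigma']\|_{C^1}\le C\|\sigma-\sigma'\|_{L^1}. \tag{8}
$$

Let $\sigma$ be either $\rho^{N'}$ with $N'\ge N$, or an entropy solution supported in $J$ up to time $T$. By Lemma 1, (a) and (5), Corollary 3 applies to $\rho^N$ and $\sigma$ with $\eta=C/N$, for large $N$. By (8), the function $D(\tau)=\operatorname{ess\,sup}_{t\le\tau}\|\rho^N(t)-\sigma(t)\|_{L^1}$ satisfies $D(\tau)\le CN^{-1/4}+C\int_0^\tau D$. Hence
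$$
D(T)\le CN^{-1/4}. \tag{9}
$$
Thus $(\rho^N)$ is Cauchy in $C([0,T];L^1)$ for every $T$, and converges at the stated rate. Its limit $\rho$ is supported in $J_0$, and is an entropy solution by (8), (b) and (a). By (9), every entropy solution equals $\rho$ for as long as it is supported in $J$.

It remains to remove this support condition. Let $\sigma$ be any entropy solution, and put $\beta(t)=v(0)\sup_J|K'*\sigma(t)|$. Then $\beta\in L^1(0,T)$, because $K'*\sigma$ and its derivative $K''*\sigma$ are locally integrable. Suppose that $\sigma=\rho$ up to a time $t_0\ge0$, and choose $t_1>t_0$ with $\int_{t_0}^{t_1}\beta\le\frac12$. On $[0,t_1]$, test the weak form $E_\infty=0$ with
$$
\psi(t,x)=\xi\Big(\operatorname{dist}(x,J_0)-\int_{t_0}^{\max(t,t_0)}\beta\Big).
$$
Here $\xi$ is smooth and nonincreasing, equals $1$ on $(-\infty,0]$, and vanishes on $[\frac12,\infty)$. This test function is admissible by mollification. We have $\psi=1$ on $J_0$, and $\psi_t=\beta|\psi_x|$ after $t_0$. Therefore $\int\sigma\psi\,dx\ge1$ for almost every $t\le t_1$. As $\psi\le\mathbf 1_J$, the density $\sigma$ is supported in $J$ up to $t_1$, and so equals $\rho$ up to $t_1$. Finitely many such steps reach $T$. This proves uniqueness and part 1. ∎

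## 6. Almost everywhere convergence of the whole sequence

We first trap $\rho^N$ between two continuous barriers, up to a mass $O(h)$. Locally, only boundedly many cells can then overshoot a barrier by a fixed amount, and the scheme quickly damps such narrow spikes.

Fix a small $\delta\in(0,1)$, and let $N$ be large. In this section $C$ may depend on $\delta$ and on the other choices made below.

**Step 1: barriers.** We construct continuous functions $W^\pm:[0,T]\times\mathbb R\to[0,M]$ such that, for all $t$,
$$
\int(W^+-W^-)\,dx\le5\delta\,TV(\bar\rho),\qquad\int(\rho^N-W^+)_++(W^--\rho^N)_+\,dx\le Ch. \tag{10}
$$

On each interval $[j\delta,(j+1)\delta)$, let $w_0^+$ and $w_0^-$ be the essential supremum and infimum of $\bar\rho$ over $((j-2)\delta,(j+3)\delta)$. These step functions satisfy $\int(w_0^+-w_0^-)\le5\delta\,TV(\bar\rho)$. Moreover, $w_0^-(y)\le\bar\rho(x)\le w_0^+(y)$ for almost all $x,y$ with $|x-y|\le2\delta$.

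Let $a=a[\rho]$, with constant $\Lambda$, and set
$$
C_0=2\Lambda\big(1+\sup|y\chi(y)|\big),\qquad\kappa=2LC_0,\qquad r(t)=\delta e^{-\kappa t},\qquad b^\pm(t,y)=a(t,y)\mp2\Lambda r(t)\,y\chi(y).
$$
There are continuous $0$-solutions $w^\pm$ with fields $b^\pm$, data $w_0^\pm$ and values in $[0,M]$. To obtain them, run (4) with $A,B$ the positive and negative parts of $b^\pm$, and with cell mass $N^{-1}\int w_0^\pm$. The speeds are bounded, so the particles stay in a fixed interval. Lemma 1, Corollary 3 with $d=0$, and (b) give the limit.

For large $N$ we have $\|a^N-a\|_{C^1}\le\Lambda r(T)$ on $[0,T]$, by (8) and part 1. For $|x-y|\le r$ it follows that
$$
|a^N(x)-b^\pm(y)|\le C_0r,\qquad\text{and}\qquad\pm\big(b_y^\pm(y)-a_x^N(x)\big)\le0\ \text{ if }x\in J_0. \tag{11}
$$
Take $\phi(t,z)=r^{-1}\Phi(z/r)$. Here $\Phi$ is a smooth even probability density that is supported in $[-1,1]$, constant on $[-\frac12,\frac12]$, and nonincreasing in $|z|$. Then
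$$
\phi_t=\kappa\phi-\kappa|z||\phi_z|\le\kappa\phi-LC_0r|\phi_z|.
$$
Apply Lemma 2 to the pairs $(\rho^N,w^+)$ and $(w^-,\rho^N)$. By (11), the term containing $|\phi_z|$ is absorbed, and the second integral in (7) vanishes. Gronwall's lemma gives $I(t)\le C(I(0)+h)$ for both pairs.

By the choice of $w_0^\pm$, only initial cells longer than $\delta$ contribute to $I(0)$. Each contributes at most $\int_{\rm cell}|\rho^N(0)-\bar\rho|\le2h$, so $I(0)\le Ch$. Now put $W^\pm(t)=\phi(t)*w^\pm(t)$. Conservation of mass and Jensen's inequality give (10).

**Step 2: narrow spikes are damped.** We claim that
$$
W^-\le\liminf_N\rho^N\le\limsup_N\rho^N\le W^+\qquad\text{a.e.} \tag{12}
$$
Fix a sign, a level $c\in(0,M)$, and an open rectangle $\Omega=(t_1,t_2)\times U$ on which $\pm(c-W^\pm)$ has a positive lower bound. Put
$$
k(R)=\big(\pm(v(c)-v(R))\big)_+,\qquad k_i=k(R_i).
$$
The function $k$ is continuous, and is positive exactly when $\pm(R-c)>0$. Since $0\le\rho^N\le M$, and rational levels and rectangles are enough, (12) follows once we show that $k(\rho^N)\to0$ almost everywhere in $\Omega$. For this it suffices to prove, for each $0\le\psi\in C_c^1(\Omega)$, the summable bound
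$$
\iint\psi\,k(\rho^N)^2\,dx\,dt\le Ch^2=CN^{-2}. \tag{13}
$$

Call cell $i$ *bad* if $k_i>0$, counting the two unbounded intervals as cells $-1$ and $N$. By (10), bad cells cover at most $Ch$ of the length of $U$ at each $t\in(t_1,t_2)$. Consider the maximal runs of consecutive bad cells that meet the spatial projection of $\operatorname{supp}\psi$. For large $N$ they lie inside $U$, so their total length is at most $Ch$. Since $\Delta_i\ge h/M$, they contain at most $n$ cells in all, with $n$ independent of $N$ and $t$.

Let $G(\Delta)=\mp\int_{h/c}^\Delta k(h/s)\,ds$. Both $G(\Delta_i)$ and $G'(\Delta_i)=\mp k_i$ vanish unless cell $i$ is bad, and $G(\Delta_i)=O(h)$ on our runs. By (4),
$$
\dot\Delta_i=A_{i+1}(v_{i+1}-v_i)+B_i(v_{i-1}-v_i)+v_i(a^N_{i+1}-a^N_i).
$$
For bad $i$ and any $j$ we have $\mp(v_j-v_i)\le k_j-k_i$. So on our runs
$$
\frac d{dt}G(\Delta_i)\le A_{i+1}k_i(k_{i+1}-k_i)+B_ik_i(k_{i-1}-k_i)+Ch.
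$$
For a run $j\le i\le l$ we have $k_{j-1}=k_{l+1}=0$, and therefore
$$
\sum_{i=j}^lk_i(k_{i+1}-k_i)=\sum_{i=j}^lk_i(k_{i-1}-k_i)=-\frac12\sum_{i=j-1}^l(k_{i+1}-k_i)^2\le-\frac1{2n^2}\sum_{i=j}^lk_i^2 .
$$

The functions $A,B,\psi$ vary by $O(h)$ along a run. Also, $A+B=h\sum_j|K'(x-x_j)|$ has a positive lower bound on $J_0$ that is independent of $N$. Indeed, since $\Delta_i\ge h/M$, at least $N/2$ particles lie at distance between $1/(4M)$ and $|J_0|$ from $x$. Summing over the runs, we obtain
$$
\frac d{dt}\sum_{i=0}^{N-1}\psi(t,x_i)G(\Delta_i)\le Ch-C^{-1}\sum_{i=0}^{N-1}\psi(t,x_i)k_i^2 .
$$
The left side has zero integral in time, so $\int\sum_i\psi(t,x_i)k_i^2\,dt\le Ch$. The at most $n$ cells involved have length $O(h)$, and $\psi=\psi(t,x_i)+O(h)$ on each of them. This gives (13), and hence (12).

**Conclusion.** By (10) and (12),
$$
\int_0^T\!\!\int\big(\limsup_N\rho^N-\liminf_N\rho^N\big)\,dx\,dt\le5\delta\,T\,TV(\bar\rho).
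$$
Since $\delta$ is arbitrary, $\rho^N$ converges almost everywhere. By part 1, its limit is $\rho$. ∎
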